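\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ent}{\mathcal{E}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Ls}{\mathrm{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\sign}{\operatorname{sign}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
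\newcommand{\col}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}

\begin{document}

\title[Stability of port-Hamiltonian systems on the semi-axis]{Stability of port-Hamiltonian systems on the semi-axis\\ and a matrix Szeg\H{o} theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 93D20; Secondary 47D06, 34L40}
\keywords{$\mathrm{C}_0$-semigroup, port-Hamiltonian system, strong stability, canonical system, Szeg\H{o} condition}

\begin{abstract}
This article concerns the long-time behaviour of port-Hamiltonian systems on the semi-axis with a measurable, possibly unbounded $n\times n$ Hamiltonian. We split the Hamiltonian into an impedance and its characteristic speeds. For comparable speeds we show that the escape of energy to infinity is governed by two explicit series, both measuring the oscillation of the impedance. One of them converges exactly if the transfer function satisfies Szeg\H{o}'s condition. This extends the theorem of Bessonov and Denisov from $2\times2$ systems to any size and signature. The other yields a dichotomy for impedances of bounded local oscillation. If it converges, no boundary condition and no bounded change of the speeds gives a strongly stable semigroup. If it diverges, and at least as many waves travel towards the boundary as away from it, then for generic speeds every strictly dissipative boundary condition does. We apply the results to strings and Dirac systems.
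\end{abstract}

\maketitle

\section{Introduction}\label{SEC:INTRO}

Let $P_1\in\C^{n\times n}$ be a Hermitian matrix with $p\ge1$ positive and $q=n-p\ge1$ negative eigenvalues. Let $\Ham\colon[0,\infty)\to\C^{n\times n}$ be measurable, with positive definite values and a locally integrable inverse. Our object is the port-Hamiltonian system
\begin{equation}\label{PHS}
\frac{\partial x}{\partial t}(\xi,t)=P_1\frac{\partial}{\partial\xi}\bigl(\Ham(\xi)x(\xi,t)\bigr),\qquad W_B(\Ham x)(0,t)=0,
\end{equation}
in the energy space $\Ls^2_\Ham(0,\infty)$ with norm $\|x\|^2=\int_0^\infty x^*\Ham x\dd\xi$. The matrix $W_B\in\C^{q\times n}$ has rank $q$. We call it \emph{strictly dissipative} if $y^*P_1y>0$ for all $0\ne y\in\ker W_B$. A term $P_0\Ham x$ with $P_0^*=-P_0$ can be absorbed into $\Ham$, see Example \ref{EX:DIRAC}.

Jacob, Wegner \cite{JW} determined, under smoothness and growth conditions, those $W_B$ for which \eqref{PHS} is governed by a $\mathrm{C}_0$-semigroup. They end by observing that the homogeneous string is not strongly stable, i.e., not all solutions tend to zero, and leave variable coefficients for later work. On a bounded interval there is an extensive stability theory, see, e.g., Augner, Jacob \cite{AJ}, Waurick, Zwart \cite{WZ} and Kuettler, Waurick \cite{KW}. On the semi-axis the problem is of another kind. Energy is absorbed only at $\xi=0$, so stability requires that the medium eventually sends every wave back.

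To describe the media that do so, we separate two parts of $\Ham$. The \emph{speeds} are the moduli of the eigenvalues of $P_1\Ham(\xi)$; let $c_{\max}(\xi)$ be the largest and $c_{\min}(\xi)$ the smallest. The \emph{impedance} is the positive definite matrix $\Gamma=\sign(P_1\Ham)P_1$, which records the splitting into waves moving left and right. We measure the mismatch of two impedances by
$$
D(\gamma_1,\gamma_2)=\tr(\gamma_1^{-1}\gamma_2)-n\ge0.
$$
Throughout we assume that no wave reaches infinity in finite time:
\begin{itemize}
\item[(A1)] $\int_0^\infty c_{\max}(\xi)^{-1}\dd\xi=\infty$.
\end{itemize}
We then take the travel time $\int_0^\xi c_{\max}^{-1}$ as the space variable and denote it again by $\xi$. Where indicated, we also assume the following.
\begin{itemize}
\item[(A2)] The ratio $c_{\max}/c_{\min}$ is bounded.
\item[(A3)] $D(\Gamma(\xi),\Gamma(\eta))$ is bounded for $|\xi-\eta|\le2$.
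\end{itemize}
All three conditions hold if $\Ham$ and $\Ham^{-1}$ are bounded, but they also permit exponential growth and decay. Let $[\Ham]$ be the set of all Hamiltonians $\tilde\Ham$ with impedance $\Gamma$ such that $\theta^{-1}\Ham\le\tilde\Ham\le\theta\Ham$ for some constant $\theta$. We give it the topology of uniform convergence relative to $\Ham$. Finally, we put
\begin{equation}\label{SIGMA}
\Sigma_r=\sum_{k=0}^\infty\Bigl(\int_k^{k+2}\!\!\int_k^{k+2}D(\Gamma(\xi),\Gamma(\eta))^{r/2}\dd\xi\dd\eta\Bigr)^{2/r}\quad\text{for } r=1,2.
\end{equation}

Our first main result is about the transfer function $G$ which maps the wave entering the medium at $\xi=0$ to the reflected wave. Theorem \ref{SZEGO} states that, under (A2),
\begin{equation}\label{SZ-INTRO}
\int_\R\frac{\log\det(I-G(i\tau)^*G(i\tau))}{1+\tau^2}\dd\tau>-\infty\quad\Longleftrightarrow\quad\Sigma_2<\infty.
\end{equation}
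For real $2\times2$ canonical systems this is the theorem of Bessonov, Denisov \cite{BD1,BD2}. They also allow singular Hamiltonians, and they derive consequences for strings in \cite{BD3}. In that setting all waves have the same speed, and the same is true for the discrete matrix theory of Delsarte et al.\ \cite{DGK}. Several speeds are handled here by Theorem \ref{SUMRULE}, which does not need (A2). It gives an exact formula for the integral in \eqref{SZ-INTRO} and shows that passing from $\Ham$ to $\tilde\Ham$ as above changes the integral by at most the factor $\theta$.

Our second main result, Theorem \ref{MAIN}, shows that stability is governed by the smaller series $\Sigma_1\le4\Sigma_2$. Under (A2) and (A3) the following alternative holds.
\begin{itemize}
\item If $\Sigma_1<\infty$ or $q>p$, then no $\tilde\Ham\in[\Ham]$ and no $W_B$ lead to a strongly stable semigroup.
\item If $\Sigma_1=\infty$ and $q\le p$, then the semigroup is strongly stable for all $\tilde\Ham$ in a dense $G_\delta$-subset of $[\Ham]$ and all strictly dissipative $W_B$.
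\end{itemize}
To our knowledge this is new even for a single string. It is not a criterion for each individual Hamiltonian. Example \ref{EX:STRING} shows that no such criterion can be insensitive to small changes of the speeds.

Square summability is a familiar threshold for Schr\"odinger operators on the semi-axis. Square integrable potentials preserve the absolutely continuous spectrum, see Deift, Killip \cite{DK} and Killip \cite{K}, whose local sum rule technique we adapt in Lemma \ref{FRAMES}. The analogue in several space variables was recently disproved by Becker, Yang \cite{BY}. Converse results are known for sparse and for random potentials, see Pearson \cite{P} and Kiselev et al.\ \cite{KLS}. In our converse the reflecting structure $\Gamma$ is arbitrary and fixed, and only the speeds may be changed. Its proof borrows the category argument of Simon \cite{S} and the idea of averaging over channels from the theory of disordered wires, see Mello et al.\ \cite{MPK}.

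\section{Preparation}\label{SEC:PREP}

This section fixes a normal form and collects some matrix estimates. We choose $R$ with $R^*P_1R=J:=\diag(I_p,-I_q)$, take $R^*x$ as the new state, and pass to the travel time. This unitary transformation replaces $\Ham^{-1}$ by $Q:=c_{\max}R^*\Ham^{-1}R$ and $\Gamma$ by $R^*\Gamma R$, so $D$ is unaffected. In terms of $y=Q^{-1}x=\col{y_+}{y_-}$ the equation reads $Q\partial_ty=J\partial_\xi y$, and $\Gamma=J\sign(JQ)$. Any given strictly dissipative boundary condition becomes $y_-(0)=0$ for a suitable $R$. We write $M_{ij}$ for the blocks of a matrix $M$, $\|M\|$ for its operator norm, $\|M\|_2$ for its Hilbert--Schmidt norm, and $E=\col{0}{I_q}$.

Let $\G=\{M\,;\,M^*JM=J\}$. Let $\K\subset\G$ be the subgroup of block diagonal unitary matrices and $\X\subset\G$ the set of positive definite elements. For $\gamma\in\X$ we have $J\gamma J=\gamma^{-1}$. Hence all real powers of $\gamma$ lie in $\X$, its eigenvalues other than $1$ come in pairs $\lambda^{\pm1}$, and its block diagonal part is $(\gamma+\gamma^{-1})/2\ge I$.

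The map $\gamma\mapsto\ker(\gamma+J)=\ran(\gamma^{-1/2}E)$ is a bijection from $\X$ onto the $q$-dimensional subspaces on which $J$ is negative definite. If the columns of $Y$ form a basis of this subspace, then
\begin{equation}\label{PROJ}
2Y(-Y^*JY)^{-1}Y^*=\gamma^{-1}-J,
\end{equation}
as one sees by taking $Y=\gamma^{-1/2}E$. The same subspaces are the ranges of $\col{z}{I}$ with $z$ in the ball $\B=\{z\in\C^{p\times q}\,;\,\|z\|<1\}$. We thus identify $\X$ with $\B$, and $I$ with $0$. The transitive action of $\G$ on these subspaces becomes
$$
M\cdot\gamma=(M^*)^{-1}\gamma M^{-1},\qquad M\cdot z=(M_{11}z+M_{12})(M_{21}z+M_{22})^{-1}.
$$
The second formula defines a self-map of the closed ball for every invertible $M$ with $M^*JM\le J$. Working \emph{in the frame of $\gamma$} means replacing $y$, $Q$, $\Gamma$ by $U^{-1}y$, $U^*QU$, $U^*\Gamma U$, where $U\in\G$ satisfies $U^*\gamma U=I$.

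The positive and negative spectral subspaces of $JQ$ are $J$-orthogonal, and $J$ is positive, resp.\ negative, definite on them. Therefore $\Gamma\in\X$. We call a Hermitian matrix $V$ \emph{compatible} with $\Gamma$ if $VJ\Gamma=\Gamma JV$. Equivalently, $V=\Gamma^{1/2}\Lambda\Gamma^{1/2}$ with a block diagonal $\Lambda$. In this case $JV=\Gamma^{-1/2}J\Lambda\Gamma^{1/2}$. So a positive definite $Q$ has impedance $\Gamma$ exactly if it is compatible with $\Gamma$, and then the eigenvalues of $\Lambda$ are the reciprocal speeds. From now on $Q$ may belong to any member of $[\Ham]$. It thus satisfies
$$
Q\ge\alpha\Gamma,\quad\text{and under (A2) also}\quad Q\le\kappa\Gamma,
$$
with constants $\alpha,\kappa>0$. These $Q$ form an open cone in the Banach space of compatible functions $V$ that are bounded relative to one of them. In particular, $[\Ham]$ is a Baire space.

\begin{lem}\label{GEO} Let $\gamma,\gamma_1,\gamma_2,\Gamma\in\X$.
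\begin{itemize}
\item[(i)] $D$ is symmetric and $\G$-invariant, and $d=D(I,\gamma)$ satisfies $2d\le\|\gamma-I\|_2^2\le d(d+2)$.
\item[(ii)] $D(\gamma_1,\gamma_2)\le2(1+D(\gamma_1,\gamma))(1+D(\gamma,\gamma_2))-2$.
\item[(iii)] If $V$ is compatible with $\Gamma$ and $0\le V\le\kappa\Gamma$, then
$$
0\le\tr\bigl((\gamma^{-1}-\Gamma^{-1})V\bigr)\le\kappa D(\gamma,\Gamma)\quad\text{and}\quad\|V_{12}\|\le\kappa\|\Gamma-I\|.
$$
\end{itemize}
\end{lem}

\begin{proof} (i) Invariance is clear, and $\tr(\gamma_1^{-1}\gamma_2)=\tr(J\gamma_1J\gamma_2)$ is symmetric. A pair $\lambda^{\pm1}$ contributes $e=\lambda+\lambda^{-1}-2$ to $d$ and $e(e+2)$ to $\|\gamma-I\|_2^2$.

(ii) Let $\gamma=I$ and $d_i=D(I,\gamma_i)$. Then $D(\gamma_1,\gamma_2)=d_1+d_2+\tr((\gamma_1^{-1}-I)(\gamma_2-I))$. By (i) the trace is at most $(d_1d_2(d_1+2)(d_2+2))^{1/2}\le d_1d_2+d_1+d_2$.

(iii) In the frame of $\Gamma$ the matrix $V$ is block diagonal. We may then replace $\gamma^{-1}-I$ in the trace by $(\gamma+\gamma^{-1})/2-I\ge0$, which gives the first claim. For the second write $\Gamma^{1/2}=\cosh X+\sinh X$, where the first term is block diagonal and the second is off-diagonal. Then $\|V_{12}\|\le2\kappa\cosh\|X\|\sinh\|X\|\le\kappa\|\Gamma-I\|$.
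\end{proof}

\section{The transfer function}\label{SEC:TF}

Here we translate stability into a property of $G$. The outcome is of a classical type, cf.\ Sz.-Nagy et al.\ \cite{NF}. We include the proofs, since $Q$ is merely locally integrable.

Let $\mathcal{A}x=Jy'$ be defined on all $x=Qy\in\Ls^2_\Ham$ with $y$ locally absolutely continuous and $Jy'\in\Ls^2_\Ham$. This operator is closed, because $\Ls^2_\Ham$ embeds continuously into $\Ls^1_{\mathrm{loc}}[0,\infty)$. The operator of \eqref{PHS} is its restriction by the boundary condition. For the equation
\begin{equation}\label{ODE}
y'=sJQy
\end{equation}
we define $\Theta(L,s)$ by $y(0)=\Theta(L,s)y(L)$. Since $(y^*Jy)'=2\Re s\;y^*Qy$, we have $\Theta^*J\Theta\le J$ for $\Re s\ge0$ and $\Theta\in\G$ for $\Re s=0$.

A \emph{Schur function} is a holomorphic map from the right half-plane into $\overline{\B}$. With $\mathrm{d}\omega=\mathrm{d}\tau/(\pi(1+\tau^2))$, its \emph{entropy} on a Borel set $S\subseteq\R$ is
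$$
\Ent_S(G)=-\int_S\log\det\bigl(I-G(i\tau)^*G(i\tau)\bigr)\dd\omega\in[0,\infty],\qquad\Ent:=\Ent_\R.
$$

\begin{lem}\label{WEYL}
\begin{itemize}
\item[(i)] For $x=Qy\in D(\mathcal{A})$ we have $2\Re\langle\mathcal{A}x,x\rangle=|y_-(0)|^2-|y_+(0)|^2$.
\item[(ii)] There is a Schur function $G$, with values in $\B$, such that for $\Re s>0$ a solution of \eqref{ODE} satisfies $\int_0^\infty y^*Qy<\infty$ if and only if $y_+(0)=G(s)y_-(0)$.
\item[(iii)] Let $0\le Q_j\to Q$ in $\Ls^1_{\mathrm{loc}}$, let $L_j\to\infty$, and let $F_j$ be Schur functions. Then $G_j=\Theta_j(L_j,\cdot)\cdot F_j$ tends to $G$ weakly in $\Ls^2(\omega)$, and $\Ent_S(G)\le\liminf\Ent_S(G_j)$ for every $S$.
\end{itemize}
\end{lem}

\begin{proof} We have $|y^*Jy|\le y^*\Gamma y\le\alpha^{-1}y^*Qy$. So $y^*Jy$ and its derivative are integrable, and $y^*Jy$ vanishes at infinity. This gives (i).

In (iii), the solution for $Q_j$ with $y(0)=\col{G_j(s)v}{v}$ satisfies $2\Re s\int_0^{L_j}y^*Q_jy\le|v|^2$. Hence every locally uniform limit point $G$ of $(G_j)$ yields solutions of \eqref{ODE} of finite energy. By (i) such a solution is determined by $y_-(0)$, and $|y_+(0)|<|y_-(0)|$ unless $y=0$. With Montel's theorem this proves (ii) and the convergence in (iii). Finally, $\det(I-z^*z)=\det\left[\begin{smallmatrix}I&z\\z^*&I\end{smallmatrix}\right]$ shows that $\Ent_S$ is convex. It is lower semicontinuous by Fatou's lemma, and therefore weakly so.
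\end{proof}

We call $G$ the \emph{transfer function}. If $F_L$ is the transfer function of $Q|_{[L,\infty)}$, then $G=\Theta(L,\cdot)\cdot F_L$.

\begin{prop}\label{STAB} Every strictly dissipative $W_B$ yields a contraction semigroup. Moreover, the following are equivalent.
\begin{itemize}
\item[(i)] For some $W_B$ the operator of \eqref{PHS} generates a strongly stable semigroup.
\item[(ii)] This is the case for every strictly dissipative $W_B$.
\item[(iii)] $G(i\tau)^*G(i\tau)=I$ for almost every $\tau\in\R$.
\end{itemize}
\end{prop}

\begin{proof} 1. Let $x$ have compact support. Let $y^0(\cdot,s)$ be the compactly supported solution of $sQy-Jy'=x$; it is entire in $s$. Let $Y$ solve \eqref{ODE} with $Y(0)=\col{G(s)}{I}$. For $s=\sigma+i\tau$ with $\sigma>0$, the preimages of $x$ under $s-\mathcal{A}$ are the functions $Q(y^0-Yv)$ with $v\in\C^q$, and
\begin{equation}\label{FLUX}
2\sigma\|QYv\|^2=|v|^2-|G(s)v|^2.
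\end{equation}
The restriction $A$ of $\mathcal{A}$ by $y_-(0)=0$ is closed and dissipative. The choice $v=y^0_-(0,s)$ shows that $s-A$ has dense range. So $A$ generates a contraction semigroup.

2. For any bounded semigroup $T$ with resolvent $R(s)$, Plancherel's theorem gives
\begin{equation}\label{PLANCH}
2\sigma\int_0^\infty e^{-2\sigma t}\|T(t)x\|^2\dd t=\frac{\sigma}{\pi}\int_\R\|R(\sigma+i\tau)x\|^2\dd\tau.
\end{equation}
Assume (i). Then $N(s)=W_B\col{G(s)}{I}$ is invertible, as $s$ is not an eigenvalue. Since $\det N$ is bounded and holomorphic, $N(i\tau)$ is invertible almost everywhere. We have $R(s)x=Q(y^0-Yv)$ with $v=N^{-1}W_By^0(0,s)$. By \eqref{FLUX}, \eqref{PLANCH} and Fatou's lemma, $|v|=|Gv|$ almost everywhere on $i\R$.

For fixed $\tau_0$ the vector $y^0(0,i\tau_0)$ can be prescribed. Indeed, take $x=-\chi'Jy$ with a cut-off $\chi$ and a solution $y$ of \eqref{ODE}; this $x$ has finite energy because $JQ^{-1}J\le\alpha^{-2}Q$. So for $n$ suitable choices of $x$ the vectors $v$ span $\C^q$ at almost every $\tau$ near $\tau_0$. This proves (iii), in each of the normal forms of Section \ref{SEC:PREP}.

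3. Assume (iii), and let $T$ be generated by $A$. For compactly supported $x$, \eqref{FLUX} shows that $\sigma\|R(s)x\|^2\to0$ almost everywhere, and boundedly on compact sets of $\tau$. The contribution of large $|\tau|$ to \eqref{PLANCH} is small uniformly in $\sigma\le1$. For $x\in D(A)$ this follows from $sR(s)x=x+R(s)Ax$ and \eqref{PLANCH}, and for general $x$ by density. So the decreasing function $\|T(t)x\|$ tends to zero for a dense set of $x$, which proves (i). Since (i) implies (iii) in every normal form, we also obtain (ii).
\end{proof}

\section{Entropy}\label{SEC:ENT}

We first compute the entropy of a truncated system and then pass to the limit. For $L>0$ and $\gamma\in\X$ let $[\,b\;\;a\,]=E^*\Theta(L,s)\gamma^{-1/2}$, where $a$ is of size $q\times q$. We put
$$
\Ent_{L,\gamma}(Q)=\Ent\bigl(\Theta(L,\cdot)\cdot\gamma\bigr),\qquad\ell(V)=\int_0^L\tr\bigl((\Gamma^{-1}-J)V\bigr)\dd\xi.
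$$
Note that $\ell(Q)$ is finite, since $\tr(\Gamma^{-1}Q)\le\tr Q$ by Lemma \ref{GEO}(iii).

\begin{lem}\label{TYPE} We have $\Ent_{L,\gamma}(Q)=2\log|\det a(1)|-\ell(Q)$.
\end{lem}

\begin{proof} 1. Consider more generally $Y'=JBY$ with $Y(L)=\gamma^{-1/2}E$, where $B$ is integrable and its Hermitian part $\Re B\ge0$ is compatible with $\Gamma$. Let $a$ be the lower block of $Y(0)$. On $[0,L]$ we have $-Y^*JY\ge I$, so $\ran Y(\xi)$ is a point $g(\xi)\in\X$. By \eqref{PROJ},
$$
\bigl(\log\det(-Y^*JY)\bigr)'=-\tr\bigl((g^{-1}-J)\Re B\bigr).
$$
Since $a^*a\ge-Y(0)^*JY(0)$, Lemma \ref{GEO}(iii) yields
\begin{equation}\label{LOWER}
2\log|\det a|\ge\ell(\Re B)\ge0.
\end{equation}

2. Let $B=sQ$ with $s>0$, and let $\epsilon>0$. There is a step function $h\colon[0,L]\to\X$ with $\int_0^L\tr((h^{-1}-J)Q)\le\ell(Q)+\epsilon$. To find it, replace $\Gamma$ by $I$ where $\|\Gamma\|$ is large and use dominated convergence. On each step we work in the frame of $h$. As $JQ+QJ=2\diag(Q_{11},-Q_{22})$, we get
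$$
-\bigl(\log\det Y^*Y\bigr)'\le2s\tr Q_{22}=s\tr\bigl((h^{-1}-J)Q\bigr).
$$
The finitely many changes of frame contribute a constant independent of $s$. Hence $2\log|\det a(s)|\le s(\ell(Q)+\epsilon)+C_\epsilon$.

3. The function $2\log|\det a|$ is nonnegative and harmonic on the right half-plane, and continuous on its closure. By 1 and 2 it is the sum of $\ell(Q)\Re s$ and the Poisson integral of its boundary values. On $i\R$ the matrix $z=\Theta\cdot\gamma$ satisfies $a^*(I-z^*z)a=I$. Evaluation at $s=1$ finishes the proof.
\end{proof}

The formula below is a matrix counterpart of the entropy identities in \cite{BD1,BD2}. The minimization in its proof goes back to Arov, Kre\u{\i}n \cite{AK}.

\begin{thm}\label{SUMRULE} Assume (A1).
\begin{itemize}
\item[(i)] The problem $g'=Q-gJQJg$, $g(0)=I$, has a global solution with values in $\X$, and
$$
\Ent(G)=\int_0^\infty\tr\bigl((g^{-1}-\Gamma^{-1})Q\bigr)\dd\xi,
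$$
where the integrand is nonnegative.
\item[(ii)] If $\tilde Q$ has impedance $\Gamma$ and $\theta^{-1}Q\le\tilde Q\le\theta Q$, then $\theta^{-1}\Ent(G)\le\Ent(\tilde G)\le\theta\Ent(G)$.
\end{itemize}
\end{thm}

\begin{proof} 1. The matrix $Z(\xi)=J\Theta(\xi,1)^*E$ solves $Z'=-JQZ$. Thus $N=-Z^*JZ$ satisfies $N(0)=I$ and $N'=2Z^*QZ$, and $\ran Z(\xi)$ is a point $g(\xi)\in\X$. Differentiating $g^{-1}=J+2ZN^{-1}Z^*$ gives $(g^{-1})'=JQJ-g^{-1}Qg^{-1}$, which is the stated equation. Moreover, $(\log\det N)'=\tr((g^{-1}-J)Q)$. At $s=1$ we have $aa^*-bb^*=N(L)$ for every $\gamma$, and $b=0$ for $\gamma=g(L)$. By Lemma \ref{TYPE},
$$
\min_{\gamma\in\X}\Ent_{L,\gamma}(Q)=\int_0^L\tr\bigl((g^{-1}-\Gamma^{-1})Q\bigr)\dd\xi.
$$

2. For (i) it remains to prove
\begin{equation}\label{LIMIT}
\Ent(G)=\lim_{L\to\infty}\min_{\gamma\in\X}\Ent_{L,\gamma}(Q).
\end{equation}
The inequality $\le$ follows from Lemma \ref{WEYL}(iii). For the converse let $\gamma=F_L(1)$ and $F=\gamma^{1/2}\cdot F_L$. Then $F(1)=0$ and $G=(\Theta\gamma^{-1/2})\cdot F$. On $i\R$ we have $(a+bF)^*(I-G^*G)(a+bF)=I-F^*F\le I$, and so
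$$
-\log\det(I-G^*G)\ge2\log|\det a|+2\log|\det(I+a^{-1}bF)|.
$$
For $\Re s\ge0$ the matrix $a+bz$ is invertible for every contraction $z$, so $\|a^{-1}b\|<1$. The last determinant is therefore bounded and holomorphic, and it equals $1$ at $s=1$. By Jensen's inequality the last term has a nonnegative integral against $\omega$. Hence $\Ent(G)\ge\Ent_{L,\gamma}(Q)$.

3. For (ii) let $\theta>1$. The matrices
$$
V_1=\frac{\tilde Q-\theta^{-1}Q}{\theta-\theta^{-1}},\qquad V_2=\frac{\theta Q-\tilde Q}{\theta-\theta^{-1}}
$$
are nonnegative and compatible with $\Gamma$. Put $B_\zeta=\zeta V_1+\zeta^{-1}V_2$, so that $B_1=Q$ and $B_\theta=\tilde Q$. By \eqref{LOWER}, the function $2\log|\det a|-\ell(\Re B_\zeta)$ of $\zeta$ is nonnegative and harmonic for $\Re\zeta>0$. Harnack's inequality gives $\Ent_{L,\gamma}(\tilde Q)\le\theta\Ent_{L,\gamma}(Q)$. Now use \eqref{LIMIT} and symmetry.
\end{proof}

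The next lemma provides the sufficient conditions in both main results.

\begin{lem}\label{FRAMES} Assume (A1) and (A2).
\begin{itemize}
\item[(i)] If $\Sigma_2<\infty$, then $\Ent(G)<\infty$.
\item[(ii)] If (A3) holds and $\Sigma_1<\infty$, then $\Ent_S(G)<\infty$ for every bounded $S$.
\end{itemize}
\end{lem}

\begin{proof} 1. Let $r=2$ in (i) and $r=1$ in (ii). Put $\gamma_0=I$. For $k\ge1$ let $\gamma_k$ be a value of $\Gamma$ on $[k,k+2]$ for which $\int_k^{k+2}D(\gamma_k,\Gamma)^{r/2}$ is at most the $k$-th double integral in \eqref{SIGMA}. Applying Lemma \ref{GEO}(ii) with a suitable value of $\Gamma$ on $[k+1,k+2]$, we see in both cases that
$$
\beta_k=D(\gamma_k,\gamma_{k+1})^{1/2}+\int_k^{k+1}\bigl(D(\gamma_k,\Gamma)^{1/2}+D(\gamma_k,\Gamma)\bigr)\dd\xi
$$
is square summable. Define $U_0=I$, $M_k=(U_k^*\gamma_{k+1}U_k)^{-1/2}\in\X$ and $U_{k+1}=U_kM_k$. Then $U_k^*\gamma_kU_k=I$, and on $[k,k+1)$ we use this frame. Lemma \ref{GEO} gives
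$$
Q_{11}\ge\alpha I,\qquad Q_{22}\ge\alpha I,\qquad\int_k^{k+1}\|Q_{12}\|\dd\xi+\|M_k-I\|\le C\beta_k.
$$

2. Let $L$ be an integer, $\gamma=\gamma_L$ and $\sigma=\Re s>0$. Let $Y$ be the solution of \eqref{ODE} which equals $E$ at $L$, written in these frames. Then $Y((k+1)-)=M_kY(k+1)$ and $|\det a|=|\det Y_-(0)|$. The contraction $F=Y_+Y_-^{-1}$ vanishes at $L$, jumps by at most $C\beta_k$ at $k+1$, and otherwise solves
$$
F'=s\,(Q_{11}F+FQ_{22})+s\,(Q_{12}+FQ_{21}F).
$$
Put $f_k=\|F(k)\|$. Variation of constants yields, for $\xi\in[k,k+1)$,
$$
\|F(\xi)\|\le e^{-2\alpha\sigma(k+1-\xi)}f_{k+1}+C(1+|s|)\beta_k.
$$
Hence $\|f\|_{\ell^2}\le C(1+|s|)(1+\sigma^{-1})$. From $(\log\det Y_-)'=-s\tr(Q_{22}+Q_{21}F)$ we obtain
\begin{align*}
h(s)&:=\log|\det a(s)|-\sigma\int_0^L\tr Q_{22}\dd\xi\\
&\phantom{:}=\Re\Bigl(s\int_0^L\tr(Q_{21}F)\dd\xi\Bigr)+\sum_{k<L}\log\bigl|\det\bigl((M_k)_{22}+(M_k)_{21}F(k+1)\bigr)\bigr|.
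\end{align*}
The $M_k$ lie in a compact subset of $\X$, and $(M_k)_{22}=I+O(\beta_k^2)$. So the $k$-th summand is $O(\beta_k^2+\beta_kf_{k+1})$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{HBOUND}
|h(s)|\le C(1+|s|)^2(1+\sigma^{-1})\quad\text{with $C$ independent of $L$.}
\end{equation}

3. In case (i), Lemmas \ref{TYPE} and \ref{GEO}(iii) give $\Ent_{L,\gamma_L}(Q)\le2h(1)+\kappa\sum_k\int_k^{k+1}D(\gamma_k,\Gamma)$. This is bounded in $L$, and \eqref{LIMIT} applies.

4. In case (ii) we represent $h(1)$ by the harmonic measure of the half-disc $\{|s|<\varrho,\ \sigma>0\}$, where $\varrho\ge2$. On the arc its density is $O(\sigma)$, being the difference of the Poisson kernels of the disc at $1$ and at $-1$. By \eqref{HBOUND} the arc contributes a bounded amount. On the open diameter the density is continuous and positive, and there $2h=-\log\det(I-z^*z)\ge0$ with $z=\Theta(L,\cdot)\cdot\gamma_L$. So the entropy of $z$ on $[-\varrho/2,\varrho/2]$ is bounded in $L$, and Lemma \ref{WEYL}(iii) applies.
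\end{proof}

\begin{thm}\label{SZEGO} Assume (A1) and (A2). Then $\Ent(G)<\infty$ if and only if $\Sigma_2<\infty$.
\end{thm}

\begin{proof} One direction is Lemma \ref{FRAMES}(i). Let $\Ent(G)<\infty$. By Theorem \ref{SUMRULE}(ii) we may assume $Q=\Gamma$. Then $e=D(g,\Gamma)$ is integrable by Theorem \ref{SUMRULE}(i), and $e_k=\int_k^{k+2}e$ is summable. With $B=g^{-1/2}\Gamma g^{-1/2}\in\X$ we have
$$
\|g^{-1/2}g'g^{-1/2}\|=\|B-B^{-1}\|\le2\sqrt{e(e+2)}.
$$
For $\xi,\eta\in[k,k+2]$ the logarithms of the eigenvalues of $g(\xi)^{-1}g(\eta)$ are therefore $O(\sqrt{e_k})$. Thus $D(g(\xi),g(\eta))\le Ce_k$. Two applications of Lemma \ref{GEO}(ii) give
$$
D(\Gamma(\xi),\Gamma(\eta))\le4(1+e(\xi))(1+Ce_k)(1+e(\eta))-4.
$$
The integral of the right-hand side over $[k,k+2]^2$ is $O(e_k)$.
\end{proof}

\begin{rem} (i) Let $p=q$. The function $(I+G)(I-G)^{-1}$ is, up to normalization, the Weyl function of a canonical system with Hamiltonian $Q$. Its real part is $(I-G^*)^{-1}(I-G^*G)(I-G)^{-1}$, and $\log|\det(I-G)|\in\Ls^1(\omega)$. So Theorem \ref{SZEGO} characterizes when the density $w$ of the matrix spectral measure satisfies $\log\det w\in\Ls^1(\omega)$. For $n=2$ we have $\Sigma_2=2\sum_k(\det\int_k^{k+2}\Gamma-4)$, which is twice the series in \cite{BD2}.

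(ii) The entropy has a meaning in terms of control. An input $u\in\Ls^2(\R;\C^q)$ leaves the energy $\frac{1}{2\pi}\int(|\hat u|^2-|G\hat u|^2)\dd\tau$ in the medium. Prescribe $u(t)=\sqrt2e^tv$ for $t<0$ and minimize over all continuations. The infimum is a quadratic form $v^*\Pi v$, and $\det\Pi=e^{-\Ent(G)}$ by the prediction formula of Wiener, Masani \cite{WM}. Under (A2), the condition $\Sigma_2=\infty$ thus says that for some $v\neq0$ all but an arbitrarily small part of the energy can be recovered.
\end{rem}

\section{Stability}\label{SEC:STAB}

Until Theorem \ref{MAIN} we assume (A1)--(A3) and $\Sigma_1=\sum_j\varepsilon_j^2=\infty$, where $\varepsilon_j$ is the $j$-th double integral in \eqref{SIGMA} for $r=1$. Our aim is to make the medium almost perfectly reflecting by a small random change of the speeds.

We fix $Q$, a number $0<\delta<\alpha/2$ and a compact set $S\subset\R\setminus\{0\}$. A \emph{perturbation} is a compactly supported measurable function $V$, compatible with $\Gamma$, with $-\delta\Gamma\le V\le\delta\Gamma$. Its \emph{transfer matrix} on $[k,l]$ at $\tau\in S$ is the matrix $M_V\in\G$ with $y(k)=M_Vy(l)$ for the solutions of $y'=i\tau J(Q+V)y$. The constants $c,C>0$ below do not depend on $\tau$ or on the position of the interval. By (A3), in the frame of $\Gamma(\eta)$ the matrices $\Gamma^{\pm1}$ are bounded on $[\eta-N,\eta+N]$ by a constant depending only on $N$. There $D(\Gamma(\xi_1),\Gamma(\xi_2))^{1/2}$ is comparable to $\|\Gamma(\xi_1)-\Gamma(\xi_2)\|$.

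We first show that an oscillating impedance makes the reflection sensitive to the speeds.

\begin{lem}\label{LOCAL} For every $j$ there is a family of at most $C$ perturbations on $[j,j+2]$ with the following property. For all $\tau\in S$ and $\gamma\in\X$, one of them satisfies $D(M_V\cdot\gamma,M_0\cdot\gamma)\ge c\,\varepsilon_j^2$.
\end{lem}

\begin{proof} 1. We use the frame of $\Gamma(j)$. Let $\gamma_V(\xi)$ be the image of $\gamma$ under the transfer matrix on $[\xi,j+2]$. Then $\gamma_V'=\Lie_{Q+V}\gamma_V$, where $\Lie_V\gamma=i\tau(VJ\gamma-\gamma JV)$. Compatibility gives $\Lie_Q\Gamma=0$. So the variation of $\gamma_0$ on an interval $\Delta$ is at most $Cw(\Delta)$, where $w(\Delta)=\int_\Delta\|\gamma_0-\Gamma\|\dd\xi$. The triangle inequality now yields $w([j,j+2])\ge c\,\varepsilon_j$. We also have $w([j,j+2])\ge c\|\gamma\|-C$ and $\varepsilon_j\le C$. Together,
\begin{equation}\label{WLOWER}
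w([j,j+2])\ge c\,\varepsilon_j\|\gamma\|.
\end{equation}
Moreover, $\|\Lie_\Gamma\tilde\gamma\|$ is comparable to $\|\tilde\gamma-\Gamma\|$ for all $\tilde\gamma\in\X$. Indeed, in the frame of $\Gamma$ it equals $|\tau|\,\|\tilde\gamma-\tilde\gamma^{-1}\|$.

2. Divide $[j,j+2]$ into intervals $\Delta$ of a small length $h$. The real and imaginary parts of the entries of $\Gamma$ span a real subspace of $\Ls^1(\Delta)$ of dimension at most $n^2$. By Auerbach's lemma there are at most $n^2$ real functions $\phi_i$ on $\Delta$ with $|\phi_i|\le1$ such that $\|f\|_{\Ls^1}\le\sum_i|\int\phi_if|$ on this subspace. Our family consists of all $\delta\phi_i\Gamma$, for all $\Delta$.

Given $\tau$ and $\gamma$, choose the $\Delta$ with the largest $w(\Delta)$. Let $\tilde\gamma$ be the value of $\gamma_0$ at its right endpoint. Since $\Lie_\Gamma\tilde\gamma$ is linear in $\Gamma$, some $i$ satisfies
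$$
\Bigl\|\int_\Delta\phi_i\Lie_\Gamma\tilde\gamma\dd\xi\Bigr\|\ge c\int_\Delta\|\tilde\gamma-\Gamma\|\dd\xi\ge c\,(1-Ch)\,w(\Delta),
$$
with constants independent of $h$. For $V=\delta\phi_i\Gamma$ the difference $d=\gamma_V-\gamma_0$ vanishes at the right endpoint and solves $d'=\Lie_{Q+V}d+\delta\phi_i\Lie_\Gamma\gamma_0$. At the left endpoint it therefore equals $-\delta\int_\Delta\phi_i\Lie_\Gamma\tilde\gamma+O(\delta h\,w(\Delta))$. We fix $h$ small and use \eqref{WLOWER} to get $\|d(j)\|\ge c\,\varepsilon_j\|\gamma_0(j)\|$. The claim follows from Lemma \ref{GEO}(i) in the frame of $\gamma_0(j)$.
\end{proof}

For independent choices these small effects add up, as in Kolmogorov's three series theorem.

\begin{lem}\label{SPREAD} There is $c_0>0$ with the following property. For every $k$ there is a random perturbation on some interval $[k,l]$ whose transfer matrix $B$ satisfies $\Ex\|UB\cdot z\|_2^2\ge c_0$ for all $\tau\in S$, $U\in\G$ and $z\in\B$.
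\end{lem}

\begin{proof} 1. Put $\psi=1-e^{-D}$. For a random point $\gamma\in\X$ let $v(z)=\Ex\,\psi(\gamma,z)$. This function tends to $1$ at infinity, so it attains its minimum $v_*$ at some $z_*$. We claim that there is $c_1=c_1(n)>0$ such that
\begin{equation}\label{GROWTH}
v_*<c_1\quad\Longrightarrow\quad v(z)\ge v_*+c_1\psi(z_*,z)\ \text{ for all }z\in\X.
\end{equation}
We may assume $z_*=I$. Write $z=e^X$ with $X$ Hermitian and off-diagonal. The Hessian of $X\mapsto\psi(\gamma,e^X)=1-\exp(n-\tr(\gamma^{-1}e^X))$ is bounded on $\|X\|_2\le1$, uniformly in $\gamma$. It is the identity at $\gamma=I$, $X=0$. So it is at least $1/2$ for $\gamma$ near $I$ and $\|X\|_2\le r$, with some $r>0$. If $v_*$ is small, then $\gamma$ is close to $I$ with probability close to $1$. In that case the Hessian of $v$ is at least $1/4$ for $\|X\|_2\le r$, which gives \eqref{GROWTH} for these $X$. For $\|X\|_2>r$, Lemma \ref{GEO}(ii) bounds $v(z)$ from below by a positive constant. This proves the claim.

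2. Choose integers $j\ge k$ of one parity with $\sum\varepsilon_j^2=\infty$. On each $[j,j+2]$ select $V$ independently and uniformly from the family of Lemma \ref{LOCAL}, enlarged by $0$. Lemma \ref{GEO}(ii) gives $\Ex\,\psi(M_V\cdot z_*,z)\ge c\,\varepsilon_j^2$ for all points $z_*,z$.

Replacing a random point $\gamma$ by $M_V\cdot\gamma$, with $V$ independent of $\gamma$, replaces $v(z)$ by $\Ex\,v(M_V^{-1}\cdot z)$. So $v_*$ does not decrease. By \eqref{GROWTH} it increases by at least $c_1c\,\varepsilon_j^2$ as long as $v_*<c_1$. For large $l$ we apply this to the factors of $B$ in turn and obtain $\Ex\,\psi(B\cdot z,U^{-1}\cdot0)\ge c_1$ for all $z$ and $U$. Finally, $\psi(z,0)\le C\|z\|_2^2$ on $\B$.
\end{proof}

So far the reflection may affect a single channel only. To treat all channels we put $\nu(z)=\min(p,q)-\|z\|_2^2$. This is nonnegative on $\overline{\B}$ and vanishes exactly at the isometries and coisometries. For a random $\Phi\in\G$ we define
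$$
m(\Phi)=\sup_{z\in\B}\Ex\,\nu(\Phi\cdot z)\in[0,n].
$$
If $M$ is independent of $\Phi$, then $m(\Phi M)\le m(\Phi)$, with equality if $M$ is deterministic.

\begin{lem}\label{HAAR} Let $K$ be Haar distributed on $\K$ and independent of $\Phi$. Let $m=m(\Phi)$, $U\in\G$ and $z\in\B$.
\begin{itemize}
\item[(i)] We have $\Ex\,\nu(\Phi UK\cdot z)\le m-\|z\|_2^2\,m^2/(2n^2)$.
\item[(ii)] For every $\epsilon_1>0$ there is $\epsilon_2=\epsilon_2(n,\epsilon_1)>0$ with the following property. If $\tilde K\in\G$ is random, $(K,\tilde K)$ is independent of $\Phi$, and $\mathbb{P}(\|\tilde K-K\|>\epsilon_2)\le\epsilon_2$, then (i) holds for $\tilde K$ up to an error $\epsilon_1$.
\end{itemize}
\end{lem}

\begin{proof} For $M\in\G$ the relations $M^*JM=J=MJM^*$ give
$$
\|M_{11}^{-1}\|_2^2=p-\|M\cdot0\|_2^2,\qquad\|M_{22}^{-1}\|_2^2=q-\|M\cdot0\|_2^2.
$$
They also show that the derivative of $z\mapsto M\cdot z$ at $0$ is $z\mapsto(M_{11}^*)^{-1}zM_{22}^{-1}$. Write $K=\diag(K_1,K_2)$.

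(i) The law of $K\cdot z=K_1zK_2^*$ is invariant under multiplication by $e^{it}$. So the homogeneous terms of the Taylor series of $M\cdot(K\cdot z)$ are orthogonal. Keeping the first two, we get
$$
\Ex\|MK\cdot z\|_2^2\ge\|M\cdot0\|_2^2+\frac{1}{pq}\|M_{11}^{-1}\|_2^2\,\|z\|_2^2\,\|M_{22}^{-1}\|_2^2.
$$
Thus $\Ex\,\nu(MK\cdot z)\le f(\nu(M\cdot0))$ with $f(t)=t-\|z\|_2^2t^2/(2n^2)$. The function $f$ is concave and increasing on $[0,n]$. Put $M=\Phi U$ and use Jensen's inequality.

(ii) Let $z=B\cdot0$ with $B\in\G$. We have $(M\tilde KB)_{22}=M_{22}N(\tilde K)B_{22}$, where
$$
N(\tilde K)=[\,M_{22}^{-1}M_{21}\;\;I\,]\,\tilde K\col{z}{I}.
$$
The matrices $M_{22}^{-1}$, $B_{22}^{-1}$ and $M_{22}^{-1}M_{21}$ are contractions. Replacing $K_2$ by $e^{it}K_2$ turns $|\det N(K)|$ into a product $\prod_{j=1}^q|e^{it}+\lambda_j|$. Hence $\mathbb{P}(\|N(K)^{-1}\|>\lambda)\to0$ as $\lambda\to\infty$, uniformly in $M$ and $z$. If $\|N(K)^{-1}\|\le\lambda$ and $\|\tilde K-K\|\le\epsilon_2\le1/(4\lambda)$, then $\nu(M\tilde K\cdot z)$ and $\nu(MK\cdot z)$ differ by at most $C\lambda^3\epsilon_2$. They always differ by at most $n$. Choose first $\lambda$ and then $\epsilon_2$.
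\end{proof}

\begin{prop}\label{STEP} Let $\epsilon>0$ and $\tau_0\in S$. There are $\eta>0$ and a neighbourhood $S_0$ of $\tau_0$ in $S$ with the following property. Arbitrarily far to the right there is an interval with a random perturbation whose transfer matrix $M$ satisfies
$$
m(\Phi M)\le m(\Phi)-\eta
$$
for all $\tau\in S_0$ and all $\Phi$ independent of $M$ with $m(\Phi)\ge\epsilon$.
\end{prop}

\begin{proof} The assertion does not depend on the frame in which $M$ is written. We put $m=m(\Phi)$.

1. Assume first that $\liminf_{k}(\varepsilon_k+\dots+\varepsilon_{k+N})=0$ for every $N$. Then there are arbitrarily remote intervals $[k,k+N]$ on which $\int\|\Gamma-I\|$ is as small as we like, in the frame of a suitable value of $\Gamma$. In this frame write $Q=\Gamma^{1/2}\Lambda\Gamma^{1/2}$ and take $V=\Gamma^{1/2}\tilde\Lambda\Gamma^{1/2}$. Here $\tilde\Lambda$ is constant on each $[j,j+h]$, $k\le j<k+N$, and zero elsewhere. Its values are independent and uniformly distributed in the $\delta$-ball of block diagonal Hermitian matrices.

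Consider the decoupled equation $y'=i\tau J(\Lambda+\tilde\Lambda)y$. Its transfer matrix on $[j,j+1]$ lies in $\K$ and has bounded second derivatives with respect to $\tilde\Lambda$. Its differential, translated to the identity, is $-i\tau hJ+O(h^2)$. For a fixed small $h$, its law thus dominates a fixed multiple of Haar measure on some ball of fixed radius. The group $\K$ is compact and connected, and balls about $I$ are invariant under conjugation. So the law of a product of a fixed number of these independent factors dominates a fixed multiple of Haar measure. Consequently, the law of the product of $N$ factors tends to Haar measure in total variation, uniformly in $\Lambda$ and $\tau\in S$.

Let $\epsilon_1=c_0\epsilon^2/(4n^2)$. We choose first $N$ and then $k$. By Gronwall's lemma we can arrange that the true transfer matrix $\tilde K$ on $[k,k+N]$ satisfies the hypothesis of Lemma \ref{HAAR}(ii), for a suitable coupling with $K$. We let the perturbation from Lemma \ref{SPREAD} follow independently, so that $M=\tilde KB$. Then $m(\Phi M)\le m-c_0m^2/(2n^2)+\epsilon_1\le m-\epsilon_1$ on all of $S$.

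2. In the remaining case there are $N$ and $c$ such that every remote interval $[k,k+N]$ contains $n^2$ disjoint intervals $[j,j+2]$ with $\varepsilon_j\ge c$. We use the frame of $\Gamma(k)$. We will show that the law of $M$ can be given a uniformly large absolutely continuous part.

Let $\Theta(\xi)$ be the unperturbed transfer matrix on $[k,\xi]$ at $\tau_0$, and put $\gamma(\xi)=\Theta(\xi)\cdot\Gamma(\xi)$. This function is bounded. By \eqref{WLOWER}, on each of the intervals $[j,j+2]$ its $\Ls^1$-distance from every constant in $\X$ is at least $c$. Let $h>0$ be small. The pigeonhole principle yields two subsets of each such interval, of measure at least $c(h)>0$, on which $\gamma$ stays within $h$ of two points at distance at least $c$. Cutting the subsets at their medians, we may assume that one lies to the left of the other. We obtain sets $\Omega_1<\dots<\Omega_{2n^2}$ and points $\gamma_i$ in a fixed compact subset of $\X$ with
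$$
|\Omega_i|\ge c(h)/2,\qquad\|\gamma-\gamma_i\|\le h\text{ on }\Omega_i,\qquad\|\gamma_{2i-1}-\gamma_{2i}\|\ge c,
$$
where the last constant is independent of $h$.

Let $\mathfrak g$ be the Lie algebra of $\G$, which has real dimension $n^2$. The stabilizer of $\gamma$ has the Lie algebra $\mathfrak k_\gamma=\{X\in\mathfrak g\,;\,XJ\gamma=J\gamma X\}$, and $\pi_\gamma X=(X+J\gamma XJ\gamma)/2$ is a projection onto it. If $\Psi(\xi)\Theta(\xi)$ is the perturbed transfer matrix, then $\Psi'=\Psi\,(-i\tau_0\Theta JV\Theta^{-1})$. The last factor runs through $\mathfrak k_{\gamma(\xi)}$ as $V(\xi)$ runs through the compatible matrices. For $X=(X_i)\in\mathfrak g^{2n^2}$ we define $V_X$ by making this factor equal to $|\Omega_i|^{-1}\pi_{\gamma(\xi)}X_i$ on $\Omega_i$ and zero elsewhere. Then $\Psi_X=\Psi(k+N)$ extends to an entire function of $X$, and
\begin{equation}\label{MODEL}
\Psi_X=\exp(\pi_{\gamma_1}X_1)\cdots\exp(\pi_{\gamma_{2n^2}}X_{2n^2})+O(h)
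\end{equation}
uniformly on bounded sets of the complexification.

3. The product in \eqref{MODEL} has rank $n^2$ at some point. To see this we use the rank argument of geometric control theory, cf.\ Sussmann, Jurdjevic \cite{SJ}. Consider the product of the first $2i-2$ factors at a point of maximal rank. Let $\mathfrak v\subseteq\mathfrak g$ be the left translate to the identity of the range of its differential. Suppose that the next two factors do not increase the maximal rank. Then $\mathfrak v$ contains $\mathfrak k:=\mathfrak k_{\gamma_{2i-1}}$ and $e^Y\mathfrak k_{\gamma_{2i}}e^{-Y}$ for all $Y\in\mathfrak k$. We have $\mathfrak k_{\gamma_{2i}}\ne\mathfrak k$, because $\K$ fixes only one point of $\B$. Moreover, $\K$ acts irreducibly on the real vector space $\C^{p\times q}\cong\mathfrak g/\mathfrak k_I$. Hence $\mathfrak v=\mathfrak g$. So each of the $n^2$ pairs of factors increases the rank until it is full.

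Let $\mathcal{J}(X)$ be the sum of the squares of the $n^2\times n^2$ minors of the real differential of $\Psi_X$. By compactness of the set of admissible $(\gamma_i)$ and by analyticity, we can fix $h$ such that $\max_{|X|\le1}\mathcal{J}\ge c$. Next we fix $r_0>0$, independent of $k$, such that $V_X$ is a perturbation for $|X|\le r_0$. The functions $\mathcal{J}$ extend to a locally bounded family of entire functions. Montel's theorem and the identity theorem give $\max_{|X|\le r_0/2}\mathcal{J}\ge c$, with a smaller constant.

Let $X$ be uniformly distributed on $|X|\le r_0$. The transfer matrix $M$ of $V_X$ has uniformly bounded derivatives of each order in $(X,\tau)$. So the lower bound for the minors persists for $\tau$ in a neighbourhood $S_0$ of $\tau_0$ independent of $k$. Let $\mu$ be the two-sided Haar measure of $\G$ and $\G_r=\{U\in\G\,;\,\|U-I\|<r\}$. The implicit function theorem provides $\theta>0$ and $0<r<1$, independent of $k$ and of $\tau\in S_0$, such that the law of $M$ dominates $\theta\mu$ on $M_*\G_{3r}$ for some $M_*\in\G$.

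4. Let $\gamma,\tilde\gamma\in\X$ satisfy $(1+r)^{-1}\gamma\le\tilde\gamma\le(1+r)\gamma$. Then $\tilde\gamma=P\cdot\gamma$ for some $P\in\G_r$. Indeed, let $P$ be the unique positive definite solution of $P\tilde\gamma P=\gamma$. Since $JP^{-1}J$ is a solution as well, $P\in\G$. Testing the equation on eigenvectors of $P$ shows $\|P-I\|<r$.

We can therefore fix a small $z_0\in\B\setminus\{0\}$ such that $BK\cdot z_0\in\G_r\cdot(B\cdot0)$ for all $B\in\G$ and $K\in\K$. Put $f(z)=m-\Ex\,\nu(\Phi\cdot z)\ge0$, and let $z=B\cdot0$. As $\G_rP\subseteq\G_{3r}$ for $P\in\G_r$, we have for every $K\in\K$
$$
\Ex f(M\cdot z)\ge\theta\int_{\G_{3r}}f(M_*U\cdot z)\dd\mu(U)\ge\theta\int_{\G_r}f(M_*UBK\cdot z_0)\dd\mu(U).
$$
We average over $K$ and apply Lemma \ref{HAAR}(i). This gives $m-m(\Phi M)\ge\theta\mu(\G_r)\|z_0\|_2^2\,\epsilon^2/(2n^2)$.
\end{proof}

We now drop the standing assumptions of this section and state the dichotomy.

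\begin{thm}\label{MAIN} Assume (A1)--(A3). For $\tilde\Ham\in[\Ham]$ let $\tilde G$ be the transfer function.
\begin{itemize}
\item[(a)] If $\Sigma_1<\infty$, then $\log\det(I-\tilde G^*\tilde G)$ is locally integrable on $i\R$ for every $\tilde\Ham\in[\Ham]$. In particular, $I-\tilde G^*\tilde G$ has rank $q$ almost everywhere.
\item[(b)] If $\Sigma_1=\infty$, then $I-\tilde G^*\tilde G$ has the least possible rank $\max(q-p,0)$ almost everywhere on $i\R$, for all $\tilde\Ham$ in a dense $G_\delta$-subset of $[\Ham]$.
\end{itemize}
Consequently, the following are equivalent.
\begin{itemize}
\item[(i)] For some $\tilde\Ham\in[\Ham]$ and some $W_B$, the operator of \eqref{PHS} generates a strongly stable semigroup.
\item[(ii)] This is the case for all $\tilde\Ham$ in a dense $G_\delta$-subset of $[\Ham]$ and all strictly dissipative $W_B$.
\item[(iii)] We have $q\le p$ and $\Sigma_1=\infty$.
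\end{itemize}
All statements remain true if $[\Ham]$ is replaced by the set of those $\tilde\Ham\in[\Ham]$ for which $\Ham^{-1/2}\tilde\Ham\Ham^{-1/2}\to I$ at infinity.
\end{thm}

\begin{proof} Part (a) is Lemma \ref{FRAMES}(ii). For (b) consider
$$
\mathcal{O}_\epsilon=\Bigl\{\tilde\Ham\in[\Ham]\,;\,\int_\R\nu(\tilde G(i\tau))\dd\omega<(n+1)\epsilon\Bigr\}.
$$
This set is open by Lemma \ref{WEYL}(iii), because the norm of $\Ls^2(\omega)$ is weakly lower semicontinuous.

To show that it is dense, let $Q$ belong to any member of $[\Ham]$ and let $\delta$ be small. Choose a compact $S\subset\R\setminus\{0\}$ with $\omega(\R\setminus S)<\epsilon$, and cover it by finitely many of the neighbourhoods from Proposition \ref{STEP}. For each of them take $\lceil n/\eta\rceil$ of the corresponding random perturbations, all independent and on disjoint intervals. Let $V$ be their sum, supported in $[0,L]$, and let $\Phi$ be its transfer matrix on $[0,L]$. Appending an independent factor never increases $m$. Hence $m(\Phi)\le\epsilon$ for every $\tau\in S$.

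The transfer function of $Q+V$ is $\tilde G(i\tau)=\Phi\cdot F_L(i\tau)$, where $F_L(i\tau)\in\overline{\B}$ is not random. By continuity on $\overline{\B}$ we get $\Ex\,\nu(\tilde G(i\tau))\le\epsilon$ for almost every $\tau\in S$. By Fubini's theorem, some realization of $Q+V$ gives an element of $\mathcal{O}_\epsilon$.

Baire's theorem shows that $\bigcap_j\mathcal{O}_{1/j}$ is a dense $G_\delta$-set. On this set $\tilde G$ is almost everywhere an isometry or a coisometry, which is (b). The equivalence follows from Proposition \ref{STAB}. The last assertion has the same proof, since $V$ has compact support.
\end{proof}

\section{Examples}\label{SEC:EX}

\begin{ex}\label{EX:STRING}\textbf{(Vibrating string)} The equation $\rho\,\partial_t^2w=\partial_\xi(T\partial_\xi w)$ corresponds to
$$
P_1=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad\Ham=\begin{bmatrix}\rho^{-1}&0\\0&T\end{bmatrix},\qquad\Gamma=\begin{bmatrix}Z&0\\0&Z^{-1}\end{bmatrix},\qquad Z=(\rho T)^{1/2}.
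$$
Both speeds equal $(T/\rho)^{1/2}$, so (A2) holds. Assume that the total travel time is infinite and that $\log Z$ has uniformly bounded oscillation on intervals of unit travel time. Then $\Sigma_1=\infty$ means, in the travel time variable,
\begin{equation}\label{STRING}
\sum_{k=0}^\infty\Bigl(\int_k^{k+2}\!\!\int_k^{k+2}\Bigl|\log\frac{Z(\xi)}{Z(\eta)}\Bigr|\dd\xi\dd\eta\Bigr)^2=\infty.
\end{equation}
The compatible matrices are $a\Gamma+bP_1$ with real $a,b$. The term $bP_1$ multiplies the solutions of \eqref{ODE} by a scalar and does not affect $G$. Theorem \ref{MAIN} therefore holds within the class of strings with impedance $Z$. If \eqref{STRING} fails, none of them is strongly stable under any boundary condition. If \eqref{STRING} holds, a damper at the endpoint stabilizes the string for a generic speed profile. We look at three cases.

1. In \cite[Example 6.3]{JW} one has $\rho=\xi^{-1}$ and $T=\xi^{-3}$ for $\xi\ge1$. The derivative of $\log Z$ with respect to the travel time $t$ is $O(1/t)$. So $\Sigma_2<\infty$, and none of the semigroups found there is strongly stable.

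2. Let the speed be $1$. Let $Z=2$ on layers $[k,k+l_k]$ with $0<l_k\le1/2$, and $Z=1$ elsewhere. The Szeg\H{o} condition holds if and only if $\sum l_k<\infty$, while \eqref{STRING} holds if and only if $\sum l_k^2=\infty$. So the thresholds in Theorems \ref{SZEGO} and \ref{MAIN} are different.

3. Let $\rho=T=e^{2\xi}$, so that \eqref{STRING} holds. The solutions of finite energy are the multiples of
$$
y=[\,e^{\lambda\xi}\;\;\;\lambda s^{-1}e^{(\lambda+2)\xi}\,]^T,\qquad\lambda=-1-\sqrt{1+s^2}.
$$
For $s=i\tau$ with $|\tau|>1$ we find $y(0)^*P_1y(0)=-2\sqrt{1-\tau^{-2}}\ne0$. By Proposition \ref{STAB} this string is not strongly stable. With a damper it becomes so after a suitable change of the speed, which is arbitrarily small and vanishes at infinity. Thus the exceptional set in Theorem \ref{MAIN} cannot be omitted.
\end{ex}

\begin{ex}\textbf{(Several strings)} The function $D$ is additive for direct sums. Take finitely many strings of speed $1$, one satisfying (A3) and \eqref{STRING} and all others homogeneous. By Theorem \ref{MAIN}, a generic member of $[\Ham]$ is strongly stable under strictly dissipative boundary conditions. Its Hamiltonian differs from the given one only by terms acting among waves that travel in the same direction. One reflecting channel is thus enough to stabilize all channels.

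Direct sums also show that (A2) is needed in Theorem \ref{SZEGO}. Combine a homogeneous string of speed $1$ with a string that has speed $1/(2\xi)$ and $\log Z=\xi^{1/2}$ for $\xi\ge1$. In its own travel time $t$ the second string has $(\log Z)'=O(t^{-3/4})$. Hence both strings, and their direct sum, have finite entropy. For the direct sum, however, $\Sigma_2=\infty$. In such cases Theorem \ref{SUMRULE} still applies.
\end{ex}

\begin{ex}\label{EX:DIRAC}\textbf{(Lower order terms and Dirac systems)} Add to \eqref{PHS} a term $P_0\Ham x$, where $P_0(\xi)$ is skew-Hermitian and locally integrable. The solution of $P_1U'=-P_0U$, $U(0)=I$, satisfies $U^*P_1U=P_1$. So the unitary substitution $\Ham x=U\tilde y$ removes this term and replaces $\Ham^{-1}$ by $U^*\Ham^{-1}U$. The speeds are unchanged, and our results apply with $U^*\Gamma U$ in place of $\Gamma$.

For a matrix Dirac system, where $P_1=J$ and $\Ham=I$, conditions (A1) and (A2) are automatic. Theorem \ref{SZEGO} then covers every locally integrable potential $P_0$. The Szeg\H{o} condition holds if and only if
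$$
\sum_{k=0}^\infty\int_k^{k+2}\!\!\int_k^{k+2}\bigl(\|U(\eta)U(\xi)^{-1}\|_2^2-n\bigr)\dd\xi\dd\eta<\infty.
$$
\end{ex}

\begin{thebibliography}{99}

\bibitem{AK} D.~Z. Arov and M.~G. Kre\u{\i}n, \emph{The problem of finding the minimum entropy in indeterminate problems of continuation}, Funct. Anal. Appl. \textbf{15} (1981), 123--126.

\bibitem{AJ} B.~Augner and B.~Jacob, \emph{Stability and stabilization of infinite-dimensional linear port-Hamiltonian systems}, Evol. Equ. Control Theory \textbf{3} (2014), 207--229.

\bibitem{BY} S.~Becker and M.~Yang, \emph{Lenses make many points: Pure point spectrum disproves Simon's $L^2$ conjecture}, arXiv:2610.31637.

\bibitem{BD1} R.~Bessonov and S.~Denisov, \emph{A spectral Szeg\H{o} theorem on the real line}, Adv. Math. \textbf{359} (2020), 106851.

\bibitem{BD2} R.~Bessonov and S.~Denisov, \emph{De Branges canonical systems with finite logarithmic integral}, Anal. PDE \textbf{14} (2021), 1509--1556.

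\bibitem{BD3} R.~Bessonov and S.~Denisov, \emph{Szeg\H{o} condition, scattering, and vibration properties of Krein strings}, Invent. Math. \textbf{234} (2023), 291--373.

\bibitem{DK} P.~Deift and R.~Killip, \emph{On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials}, Comm. Math. Phys. \textbf{203} (1999), 341--347.

\bibitem{DGK} P.~Delsarte, Y.~Genin, and Y.~Kamp, \emph{Orthogonal polynomial matrices on the unit circle}, IEEE Trans. Circuits and Systems \textbf{25} (1978), 149--160.

\bibitem{JW} B.~Jacob and S.-A. Wegner, \emph{Well-posedness of a class of hyperbolic partial differential equations on the semi-axis}, arXiv:1903.11310.

\bibitem{K} R.~Killip, \emph{Perturbations of one-dimensional Schr\"odinger operators preserving the absolutely continuous spectrum}, Int. Math. Res. Not. (2002), no.~38, 2029--2061.

\bibitem{KLS} A.~Kiselev, Y.~Last, and B.~Simon, \emph{Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators}, Comm. Math. Phys. \textbf{194} (1998), 1--45.

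\bibitem{KW} H.~Kuettler and M.~Waurick, \emph{Exponential stability of port-Hamiltonian systems with unstructured, measurable Hamiltonian densities}, arXiv:2610.41326.

\bibitem{MPK} P.~A. Mello, P.~Pereyra, and N.~Kumar, \emph{Macroscopic approach to multichannel disordered conductors}, Ann. Physics \textbf{181} (1988), 290--317.

\bibitem{P} D.~B. Pearson, \emph{Singular continuous measures in scattering theory}, Comm. Math. Phys. \textbf{60} (1978), 13--36.

\bibitem{S} B.~Simon, \emph{Operators with singular continuous spectrum. I. General operators}, Ann. of Math. \textbf{141} (1995), 131--145.

\bibitem{SJ} H.~J. Sussmann and V.~Jurdjevic, \emph{Controllability of nonlinear systems}, J. Differential Equations \textbf{12} (1972), 95--116.

\bibitem{NF} B.~Sz.-Nagy, C.~Foias, H.~Bercovici, and L.~K\'erchy, \emph{Harmonic analysis of operators on Hilbert space}, second ed., Springer, New York, 2010.

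\bibitem{WZ} M.~Waurick and H.~Zwart, \emph{Asymptotic stability of port-Hamiltonian systems}, arXiv:2210.11775.

\bibitem{WM} N.~Wiener and P.~Masani, \emph{The prediction theory of multivariate stochastic processes. I}, Acta Math. \textbf{98} (1957), 111--150.

\end{thebibliography}

\end{document}
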